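\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}

\title{Simultaneous conjugacy and double cosets in virtually $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finitely generated group with a subgroup of finite index that is the fundamental group of a $3$-manifold. We prove that $G$ is conjugacy separable, and that two finite tuples of elements of $G$ are simultaneously conjugate whenever they are so in every finite quotient. This covers non-orientable manifolds, good orbifolds and arbitrary finite extensions. Along the way we prove that $HgK$ is separable in $G$ whenever $H$ is a finitely generated separable subgroup and $K$ is virtually solvable. An example shows that $K$ cannot be replaced by a free retract.
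\end{abstract}

\section{Introduction}

The cosets of the finite-index subgroups of a group $G$ form a basis for its profinite topology. The closed sets of this topology are those whose membership can be tested in finite quotients.

\begin{definition}
A subset of $G$ is \emph{separable} if it is closed in the profinite topology. The group $G$ is
\begin{enumerate}
\item \emph{conjugacy separable} if its conjugacy classes are separable;
\item \emph{simultaneously conjugacy separable} if, for every $n$, the orbits of $G$ acting on $G^n$ by conjugation are separable in $G^n$;
\item \emph{double-coset separable} if $HgK$ is separable for all $g\in G$ and all finitely generated $H,K\le G$.
\end{enumerate}
\end{definition}

Let $\M$ be the class of finitely generated groups that have a finite-index subgroup isomorphic to the fundamental group of a $3$-manifold. It is closed under passing to finitely generated subgroups and to finite-index overgroups. It contains the fundamental groups of all compact $3$-manifolds and all good compact $3$-orbifolds \cite{BLP}, orientable or not. By Ha\"issinsky and Lecuire \cite{HL}, it contains every finitely generated group quasi-isometric to one of these. The groups in $\M$ are finitely presented and residually finite (see \cite{AFW}), but their finitely generated subgroups need not be separable \cite{BKS}.

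\subsection{Conjugacy separability}

Hamilton, Wilton and Zalesskii \cite{HWZ}, using the work of Agol and Wise, proved that the fundamental group of a compact orientable $3$-manifold is conjugacy separable. Seifert manifolds and graph manifolds had been treated in \cite{Ma,WZ}. Our main theorem extends this to all of $\M$, and from elements to tuples.

\begin{theorem}\label{t:main}
Every group in $\M$ is simultaneously conjugacy separable. In particular, the fundamental group of any compact $3$-manifold or good compact $3$-orbifold, orientable or not, is conjugacy separable.
\end{theorem}

Finite generation is necessary, since $\Q$ is the fundamental group of an open $3$-manifold. The passage to finite extensions is not formal: there is a finitely presented group all of whose finite-index subgroups are conjugacy separable, but which has an overgroup of index two that is not \cite{Mi2}.

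We prove a more precise statement. Write $\wh G$ for the profinite completion of $G$, and $\ol X$ for the closure in $\wh G$ of a subset $X$.

\begin{theorem}\label{t:control}
Let $G\in\M$ and let $A\le G$ be finitely generated. Then
\[
\{\gamma\in\wh G \mid \gamma A\gamma^{-1}\subseteq G\}=G\,\ol{C_G(A)} .
\]
\end{theorem}

Two tuples that are conjugate in every finite quotient are conjugate in $\wh G$, by compactness. So Theorem~\ref{t:control} implies Theorem~\ref{t:main}. It also gives $C_{\wh G}(A)=\ol{C_G(A)}$. By the usual enumeration argument, Theorem~\ref{t:main} solves the simultaneous conjugacy problem in every group of $\M$. For single elements of non-orientable $3$-manifold groups, that problem was solved by Pr\'eaux \cite{Pr}.

The closest earlier results on finite extensions are the following. Chagas and Zalesskii \cite{CZ1} gave a criterion, in terms of centralizers, for conjugacy separability to pass to a finite extension. Minasyan and Zalesskii \cite{MZ} used cohomological goodness to handle torsion in virtually compact special hyperbolic groups. Boggi and Zalesskii \cite{BZ} treated finite $p$-subgroups of good groups, and finite solvable subgroups under extra hypotheses on normalizers. They verified those hypotheses for virtually compact special toral relatively hyperbolic groups. That class accounts for hyperbolic $3$-orbifolds, but none of its members contains $F_2\times\Z$. In another direction, conjugacy of subgroups of hyperbolic $3$-manifold groups is studied in \cite{CZ2}. We use ideas from \cite{CZ1,MZ,BZ}, and the theorem of \cite{HWZ} is an input to our proof.

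\subsection{Double-coset separability}

To pass from elements to tuples we need to separate double cosets of centralizers. It is shown in \cite{HWZ} that double cosets of abelian subgroups are separable in Kleinian groups of finite covolume. All finitely generated Kleinian groups are now known to be double-coset separable, and much more \cite{MM}. In the non-geometric case, Hamilton \cite{Ha} separated abelian subgroups, Przytycki and Wise \cite{PW} separated double cosets of crossing embedded surfaces in graph manifolds, and Sun \cite{Sun} determined which finitely generated subgroups are separable. We use Sun's criterion to prove the following.

\begin{theorem}\label{t:dc}
Let $G\in\M$, let $H\le G$ be finitely generated and separable, and let $K\le G$ be virtually solvable. Then $HgK$ is separable for every $g\in G$. In particular, this holds whenever $H$ and $K$ are both virtually solvable.
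\end{theorem}

The proof also allows $K$ to be any finitely generated subgroup of a geometric piece; see Theorem~\ref{t:tame}. Taking $K=1$ shows that $H$ must be assumed separable. It is not enough to assume that $K$ is finitely generated and separable too, even in the strong sense of being a retract.

\begin{proposition}\label{p:example}
There is a closed graph manifold whose fundamental group has two retracts $H$ and $K$, both free of rank four, such that $HK$ is not separable.
\end{proposition}

In this example a double coset records a pairing of arithmetic progressions. Kazachkov \cite{Ka} has recently used that mechanism to obtain a double coset with undecidable membership problem in a right-angled Artin group. We include the example only to mark the limits of Theorem~\ref{t:dc}.

\subsection{An outline}

Section~\ref{s:prelim} contains lemmas on profinite closures and on trees, together with the facts about $3$-manifolds that we quote. Theorem~\ref{t:dc} and Proposition~\ref{p:example} are proved in Section~\ref{s:dc}. Theorem~\ref{t:control} is proved in Section~\ref{s:cs}, first for finite subgroups and then in general.

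\section{Algebraic preliminaries}\label{s:prelim}

\begin{notation}
The group $G$ is always finitely generated and residually finite. The letters $U$ and $V$ denote normal subgroups of finite index in $G$. A statement holds \emph{for small $U$} if it holds for all $U$ contained in some fixed subgroup of finite index. For $L\le G$ we write $\ol L=\wh L$ if the natural map $\wh L\to\ol L$ is an isomorphism.
\end{notation}

A subset $X\subseteq G$ is separable exactly when $\ol X\cap G=X$. Centralizers are always separable. If $H_0K_0$ is separable for some finite-index subgroups $H_0\le H$ and $K_0\le K$, then so is $HK$, which is a finite union of translates of it. We use these facts without comment.

\subsection{Closures}

\begin{definition}
A pair $(H,K)$ of subgroups is \emph{tame} in $G$ if $\ol H\cap g\ol K=\ol{H\cap gK}$ for every $g\in G$. A subgroup $A$ is \emph{controlled} in $G$ if every $\gamma\in\wh G$ with $\gamma A\gamma^{-1}\subseteq G$ lies in $G\,\ol{C_G(A)}$.
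\end{definition}

Tameness is symmetric in $H$ and $K$. The next two lemmas are variants of observations of Minasyan \cite{Mi3,Mi1}.

\begin{lemma}\label{l:tame}
\begin{enumerate}
\item The pair $(H,K)$ is tame if and only if $(H\cap U)K$ is separable for every $U$.
\item Let $K\le L\le G$ with $\ol L=\wh L$. If $(H,L)$ is tame in $G$ and $(H\cap L,K)$ is tame in $L$, then $(H,K)$ is tame in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that the pair is tame, and that $g=\eta\kappa\in G$ with $\eta\in\ol{H\cap U}$ and $\kappa\in\ol K$. Then $\eta\in\ol{H\cap gK}$, so its neighbourhood $\ol U$ meets $H\cap gK$. Hence $g\in(H\cap U)K$. Conversely, let $\eta\in\ol H\cap g\ol K$. Given $U$, choose $h\in H$ with $\eta\in h\,\ol{H\cap U}$. Then $h^{-1}g$ lies in the closure of $(H\cap U)K$, and so in that set. Therefore $H\cap gK$ meets $hU\subseteq\eta\ol U$.

(2) Let $\eta\in\ol H\cap g\ol K$. Since $(H,L)$ is tame, $\eta\in h\,\ol{H\cap L}$ for some $h\in H\cap gL$. Put $l=h^{-1}g\in L$. Then $h^{-1}\eta\in\ol{H\cap L}\cap l\ol K=\ol{H\cap lK}$.
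\end{proof}

\begin{lemma}\label{l:control}
Let $A,B\le G$.
\begin{enumerate}
\item If $A\le G'\le G$ and $G'$ has finite index, then $A$ is controlled in $G$ if and only if it is controlled in $G'$.
\item Suppose that, for small $U$, whenever $\nu\in\ol U$ conjugates $A$ into $G$, some $u\in U$ has the same effect on $A$ as $\nu$. Then $A$ is controlled.
\item If all finite-index subgroups of $G$ are conjugacy separable, then cyclic subgroups are controlled.
\item If $A$ and $B$ are controlled and $(C_G(A),C_G(B))$ is tame, then $\gen{A,B}$ is controlled.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from $\wh G=G\,\ol{G'}$, from $G\cap\ol{G'}=G'$, and from $G\,\ol{C_G(A)}=G\,\ol{C_{G'}(A)}$.

(2) Let $\gamma A\gamma^{-1}\subseteq G$, and write $\gamma=g\nu$ with $g\in G$ and $\nu\in\ol U$. Then $gu\in\gamma\ol U$ has the same effect on $A$ as $\gamma$. The elements of $G$ with this effect form a single coset of $C_G(A)$, and so $\gamma$ is in the closure of that coset.

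(3) If $\nu\in\ol U$ and $\nu a\nu^{-1}\in G$, then $a$ and $\nu a\nu^{-1}$ are conjugate in $U\gen a$, and hence by an element of $U$. Apply (2).

(4) If $\gamma$ conjugates both subgroups into $G$, then $\gamma\in g\,\ol{C_G(A)}\cap g'\,\ol{C_G(B)}$ for some $g,g'\in G$. By tameness this set is the closure of $gC_G(A)\cap g'C_G(B)$, which is therefore non-empty and is a coset of $C_G(\gen{A,B})$.
\end{proof}

\subsection{Actions on trees}\label{ss:trees}

Let $G$ act on a tree $T$ without inversions, with finite quotient and with separable edge stabilizers. For $H\le G$ and a vertex or edge $x$, let $H_x$ be the stabilizer of $x$ in $H$. A \emph{core} for $H$ is an $H$-invariant subtree $S$ with $H\backslash S$ finite. If $H$ is finitely generated, then every finite subset of $T$ lies in a core. If the groups $H_e$ are also finitely generated, then so are the groups $H_v$.

Let $\widetilde U\lhd G$ be generated by all the vertex stabilizers $U_v$. As it is generated by elliptic elements, $T(U)=\widetilde U\backslash T$ is a tree. The group $G(U)=G/\widetilde U$ acts on $T(U)$ with quotient $G\backslash T$ and with finite stabilizers $G_x/U_x$. So $G(U)$ is virtually free, and hence double-coset separable \cite{Ni}. Any two given edges of $T$ have distinct images in $T(U)$ for small $U$. Since locally injective maps of trees are injective, the axis of a given hyperbolic element embeds in $T(U)$ for small $U$. Quotients of this kind are a standard tool; compare the treatment of cyclic double cosets in \cite{DHKT}.

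\begin{lemma}\label{l:tree}
Let $H\le G$ be finitely generated and separable, and suppose that $HG_e$ is separable for every edge $e$.
\begin{enumerate}
\item For every vertex $v$, the set $HG_v$ is separable.
\item If $k\in G$ is hyperbolic and its axis $\ell$ lies in no core for $H$, then $H\gen k$ is separable.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that every double coset $HgG_e=HG_{ge}\,g$ is separable. For a core $S$, let $S(U)$ be its image in $T(U)$. This is a subtree.

(1) Let $g\notin HG_v$, and let $S$ be a core containing $v$ and $gv$. For small $U$, the surjection of finite graphs $H\backslash S\to H\backslash S(U)$ is bijective on edges. The fundamental group of each graph is the quotient of $H$ by the subgroup generated by the vertex stabilizers, so the first Betti number of the second graph is at most that of the first. Counting Euler characteristics, we see that the map is bijective on vertices. Hence the image of $g$ in $G(U)$ lies outside the image of $HG_v$, and the latter is separable in $G(U)$.

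(2) Let $g\in G$ lie in the closure of $H\gen k$. Choose a vertex $v\in\ell$ and a core $S$ containing $v$ and $gv$. For each edge $f$, the set $\{x\in G\mid xf\subseteq S\}$ is a finite union of double cosets $HxG_f$, so it is separable. Since $k^{j\pm n!}\to k^j$ as $n\to\infty$, if $S$ contained a ray of $\ell$ then it would contain $\ell$. So $\ell\cap S$ is a finite segment, and $I=\{n\mid k^nv\in S\}$ is finite.

For small $U$, the line $\ell$ embeds in $T(U)$, and the two edges of $\ell$ adjoining $\ell\cap S$ do not lie in $US$. Then $S(U)$ meets the image of $\ell$ only in the image of $\ell\cap S$. As $G(U)$ is double-coset separable, $g$ has the same image in $G(U)$ as some $hk^n$ with $h\in H$. Thus $k^nv$ has the same image in $T(U)$ as $h^{-1}gv\in S$, and so $n\in I$. Hence $g\in\bigcup_{n\in I}Hk^nU$ for small $U$. Since $H$ is separable, $g\in H\gen k$.
\end{proof}

\subsection{Facts about $3$-manifold groups}

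We refer to \cite{AFW} and \cite[Section 2]{Sun} for the background used here. Call the fundamental group of a compact orientable aspherical $3$-manifold $M$
\begin{itemize}
\item \emph{basic} if it is Kleinian, or polycyclic, or a central extension by $\Z$ of a non-abelian free or orientable surface group;
\item \emph{composite} if $M$ is irreducible with incompressible (possibly empty) boundary, its torus decomposition is non-trivial and has bipartite dual graph, and every piece is either non-elementary hyperbolic or a product $\Sigma\times S^1$ with $\chi(\Sigma)<0$.
\end{itemize}
A \emph{standard} group is a free product of finitely many basic and composite groups. Finite-index subgroups of standard groups are standard. By the compact core theorem, the sphere, disc and torus decompositions, and geometrization, every group in $\M$ has a standard normal subgroup of finite index.

\begin{theorem}[\cite{MM,LW,Ni}]\label{t:basic}
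Virtually basic groups are double-coset separable.
\end{theorem}

A finitely generated subgroup of a standard group is the fundamental group of a compact orientable $3$-manifold, and so is conjugacy separable by \cite[Theorem 1.3]{HWZ}. Lemma~\ref{l:control}(3) now gives the form of that theorem that we need.

\begin{theorem}[\cite{HWZ}]\label{t:HWZ}
If $H$ is a finitely generated subgroup of a standard group, then every cyclic subgroup of $H$ is controlled in $H$.
\end{theorem}

Let $G$ be composite, and let $T$ be the Bass--Serre tree of the torus decomposition. Let $Z_v=\gen{z_v}$ be the fibre subgroup if the vertex $v$ is Seifert, and put $Z_v=1$ if $v$ is hyperbolic. We realize $G_v/Z_v$ as a torsion-free geometrically finite group of isometries of $\mathbb H^2$ or $\mathbb H^3$, with cusps corresponding to the boundary tori, and write $\partial_v$ for the sphere at infinity. The edges $e$ at $v$ correspond to distinct parabolic points $\xi_e\in\partial_v$, and the stabilizer of $\xi_e$ in $G_v$ is $G_e\cong\Z^2$. The stabilizers of two edges at $v$ meet in $Z_v$, and $Z_v\cap Z_w=1$ for adjacent $v$ and $w$. So no non-trivial element fixes a path of three edges. It follows that the centralizer of a non-trivial element is cyclic, or an abelian subgroup of a vertex group, or a Seifert vertex group. Each $G_e$ is its own centralizer, and so is separable.

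Call a subgroup of a standard group \emph{confined} if it is finitely generated and is either cyclic, or conjugate into a basic factor, or conjugate into a vertex group of a composite factor. The actions on the trees of the free product and of the torus decompositions are acylindrical, so \emph{virtually solvable subgroups are confined}. Also, \emph{the centralizer of any non-trivial subgroup is confined}. Indeed, the centralizer of a non-trivial element is polycyclic or a whole Seifert factor or vertex group, and two distinct subgroups of the latter kinds have polycyclic intersection.

Return to a composite group $G$, and let $H\le G$ be finitely generated. By the tameness and covering theorems, for each vertex $v$, either the image of $H_v$ in $G_v/Z_v$ is geometrically finite, or $v$ is hyperbolic of finite volume and $H_v$ is a virtual fibre. In the first case we call $H_v$ \emph{geometrically finite}. We call $v$ \emph{horizontal} if the second case holds, or if $v$ is Seifert and $H\cap Z_v=1$.

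For horizontal $v$ there is a homomorphism $\phi_v$ from a finite-index subgroup of $G_v$ to $\Q$ that vanishes on the elements of $H$, and whose kernel contains no $\Z^2$. If $v$ is hyperbolic, $\phi_v$ is a multiple of the class of the fibration. If $G_v=F\times Z_v$, then $H_v$ is the graph of a homomorphism from a finitely generated subgroup of $F$ to $Z_v\cong\Z$. By M.~Hall's theorem this extends to a homomorphism $\psi$ on a finite-index subgroup of $F$, and $\phi_v$ is a multiple of $(x,z_v^n)\mapsto n-\psi(x)$.

If $e$ is an edge at $v$ with $H_e\ne1$, then $\phi_v$ induces an isomorphism
\[
\Lambda_e:=(G_e/H_e)\otimes\Q\longrightarrow\Q ,
\]
and hence a norm $|\cdot|_v$ on the line $\Lambda_e$. The norms at $v$ are canonical up to one common positive rational factor. At a Seifert vertex they are determined by the number $|z_v|_v=|\phi_v(z_v)|$.

Fix a core $S$. We say that $H$ is \emph{balanced} if the norms at the horizontal vertices of $S$ can be scaled $H$-invariantly so that $|\cdot|_v=|\cdot|_w$ on $\Lambda_e$ whenever $e\subseteq S$ joins horizontal vertices $v,w$ and $H_e\neq1$. The obstruction is the product of the ratios of the two norms around a cycle of such edges in $H\backslash S$. It does not depend on $S$. These cycles are those of the dual graph of Sun's almost fibred surface, and the obstruction is his generalized spirality character, which extends invariants of Rubinstein--Wang and Liu. So his criterion reads as follows.

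\begin{theorem}[\cite{Sun}, Theorem 1.3]\label{t:sun}
A finitely generated subgroup of a composite group is separable if and only if it is balanced.
\end{theorem}

\begin{corollary}\label{c:full}
Let $G\in\M$ and let $H\le G$ be finitely generated and separable. Then every finite-index subgroup of $H$ is separable in $G$. Hence $\ol H=\wh H$.
\end{corollary}

\begin{proof}
We may assume that $G$ is standard. A finitely generated subgroup of a free product of residually finite groups is separable if and only if it meets each conjugate of each factor in a separable subgroup \cite[Lemma 2.3]{Sun}. So we may assume that $G$ is basic or composite. In the first case use Theorem~\ref{t:basic}. In the second, passing to a finite-index subgroup of $H$ changes neither the horizontal vertices nor the lines $\Lambda_e$ and their norms. So it preserves the property of being balanced.
\end{proof}

\section{Proof of double-coset separability}\label{s:dc}

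\begin{theorem}\label{t:tame}
Let $G$ be standard, let $H\le G$ be finitely generated and separable, and let $K\le G$ be confined. Then $(H,K)$ is tame. In particular, $HK$ is separable.
\end{theorem}

Theorem~\ref{t:dc} follows: write $HgK=H(gKg^{-1})g$, and intersect both subgroups with a standard subgroup of finite index. For its last sentence, note that virtually solvable subgroups are finitely generated, and are separable by the case $H=1$.

We need one fact from hyperbolic geometry.

\begin{lemma}\label{l:gf}
Let $G$ be composite and let $H\le G$ be finitely generated. Let $e\ne f$ be edges at a vertex $v$ for which $H_v$ is geometrically finite.
\begin{enumerate}
\item If $H_e=1$, then $\xi_e$ lies in the domain of discontinuity of $H_v$.
\item The set $G_e\cap H_vG_f$ lies in finitely many cosets of $H_eZ_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\xi_e$ is a parabolic point of the discrete group $G_v/Z_v$, it is not a conical limit point of $H_v$. By Beardon and Maskit \cite{BM}, it is either a point of discontinuity or a cusped parabolic point of $H_v$. This gives (1).

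In either case there is an $H_e$-invariant set $D\subseteq\partial_v-\{\xi_e\}$, disjoint from its translates by $H_v-H_e$, whose complement in $\partial_v-\{\xi_e\}$ is compact modulo $H_e$. It is a punctured neighbourhood of a point of discontinuity, a union of two half-planes for a rank-one parabolic point in $S^2$, and empty for a parabolic point of full rank. The orbit $H_v\xi_f$ meets $D$ in at most one $H_e$-orbit. So $H_v\xi_f-\{\xi_e\}$ lies in the $H_e$-translates of a compact subset of $\partial_v-\{\xi_e\}$. If $b\in G_e\cap H_vG_f$ then $b\xi_f\in H_v\xi_f-\{\xi_e\}$. Since $G_e/Z_v$ acts properly on $\partial_v-\{\xi_e\}$, (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tame}]
By Corollary~\ref{c:full} and Lemma~\ref{l:tame}(1), for a given $K$ it is equivalent to prove that $HK$ is separable for every finitely generated separable $H$. In Cases 1--4 the group $G$ is composite.

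\bigskip
\noindent{\it Case 1.} $K=G_e$ and $H_e\ne1$.
\medskip

Choose $1\neq c\in H_e$ and put $L=C_G(c)$. Let $\eta\in\ol H\cap g\ol L$. Then
\[
\eta c\eta^{-1}=gcg^{-1}\in\ol H\cap G=H .
\]
Since $\ol H=\wh H$, Theorem~\ref{t:HWZ} gives $h\in H$ with $\eta\in h\,\ol{C_H(c)}$. As $hC_H(c)\subseteq H\cap gL$, the pair $(H,L)$ is tame. The group $L$ is $G_e$ or a Seifert vertex group. So $L$ is double-coset separable and $H\cap L$ is finitely generated, and $(H\cap L,G_e)$ is tame in $L$. Also $\ol L=\wh L$ by Corollary~\ref{c:full}. By Lemma~\ref{l:tame}(2), $(H,G_e)$ is tame.

\bigskip
\noindent{\it Case 2.} $K=G_e$ and $H_e=1$.
\medskip

We enlarge $H$ to a separable subgroup to which Case 1 applies. Let $v$ and $w$ be the endpoints of $e$; they lie in different $G$-orbits. Since $H_e=1$, the groups $H_v$ and $H_w$ are geometrically finite, and $H$ meets $Z_v$ and $Z_w$ trivially. Fix a core $S$ containing $e$. By Theorem~\ref{t:sun} we may fix norms showing that $H$ is balanced.

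If $v$ and $w$ are both Seifert, choose positive integers $p,q$ with $p|z_v|_v=q|z_w|_w$, and put $c=z_v^pz_w^{-q}$. Otherwise let $c$ be any element of $G_e-(Z_v\cup Z_w)$. In both cases $c$ acts as a non-trivial parabolic on $\partial_v$ and on $\partial_w$.

The edges of $S$ at $v$ fall into finitely many $H_v$-orbits. By Lemma~\ref{l:gf}(1), there is an open ball $D\subseteq\partial_v$ about $\xi_e$ that is disjoint from its translates by $H_v-\{1\}$ and contains no $\xi_f$ with $e\ne f\subseteq S$. Let $D'\subset D$ be a smaller closed ball about $\xi_e$. Replace $c$ by a power so that $c^m(\partial_v-D')\subseteq D'$ for all $m\ne0$, and so that the corresponding statement holds at $w$.

Consider an element
\[
x=h_nc^{m_n}\cdots h_1c^{m_1}h_0,
\]
where $n\ge1$, all $m_i\neq0$, all $h_i\in H_v$, and $h_1,\dots,h_{n-1}\ne1$. By ping-pong, $x$ maps $D-D'$ into $h_nD'$, which is disjoint from $D-D'$. Hence $\gen{H_v,c}=H_v*\gen c$, and this group acts faithfully on $\partial_v$ with non-empty domain of discontinuity. In particular it is geometrically finite and meets $Z_v$ trivially. Now let $f$ be an edge of $S$ at $v$. If $h_0f\ne e$, or if $n\ge2$, the same argument gives $x\xi_f\in h_n(D'-\{\xi_e\})$, so that $xf\not\subseteq S$. Therefore
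\begin{equation}\label{e:fold}
xf\subseteq S\quad\Longrightarrow\quad n=1\ \text{ and }\ h_0f=e .
\end{equation}
The same statements hold at $w$.

In the graph of groups given by the action of $H$ on $S$, replace $H_v$, $H_e$ and $H_w$ by $H_v*\gen c$, $\gen c$ and $H_w*\gen c$. The new graph of groups has fundamental group $P=H*\gen c$. Its Bass--Serre tree $S^+$ maps to $T$, equivariantly with respect to the natural homomorphism $P\to G$. By \eqref{e:fold} this map is locally injective at $v$ and $w$, and at the other orbits of vertices nothing has changed. So $S^+$ embeds in $T$. As the vertex groups embed in $G$, so does $P$, and $S^+$ is a core for $P$ with the stabilizers just described.

A vertex of $S$ is horizontal for $P$ exactly when it is horizontal for $H$, and the chosen scalings extend $P$-invariantly to $S^+$. The only new condition for balance occurs at $e$, and only if $v$ and $w$ are both Seifert. In that case $z_v^p$ and $z_w^q$ have the same image in $(G_e/\gen c)\otimes\Q$, and the two norms agree by the choice of $p$ and $q$. So $P$ is separable by Theorem~\ref{t:sun}, and $\ol P=\wh P$. By Case 1, $(G_e,P)$ is tame.

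We have $G_e\cap P=\gen c$. Let $r\colon P\to\gen c$ be the retraction that kills $H$. If $g\in P$ and $\zeta\in\ol{\gen c}\cap g\ol H$, then applying $r$ gives $\zeta=r(g)\in\gen c$, and so $\zeta\in\gen c\cap gH$. Thus $(\gen c,H)$ is tame in $P$. By Lemma~\ref{l:tame}(2), $(G_e,H)$ is tame in $G$.

\bigskip
\noindent{\it Case 3.} $K$ fixes a vertex $v$.
\medskip

By Cases 1 and 2, Lemma~\ref{l:tree} applies to every finitely generated separable subgroup. So $(H,G_v)$ is tame. Taking $H=1$ shows that $G_v$ is separable, so $\ol{G_v}=\wh{G_v}$. The pair $(H_v,K)$ is tame in $G_v$ by Theorem~\ref{t:basic}. Apply Lemma~\ref{l:tame}(2).

\bigskip
\noindent{\it Case 4.} $K=\gen k$, where $k$ acts hyperbolically on $T$ with axis $\ell$.
\medskip

If $H\cap K\ne1$, then $HK$ is a finite union of cosets of $H$. So assume that $H\cap K=1$. By Lemma~\ref{l:tree}(2), we may also assume that $\ell$ lies in a core $S$. We will show that, after passing to subgroups of finite index, $HK=H\gen b$ for an elliptic element $b$. Intersecting $G$, $H$ and $K$ with a small $U$, we first arrange that $\phi_v$ is defined on all of $G_v$ for every horizontal $v\in S$.

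Let $f$ be an edge of $\ell$, and let $Q\le G_f$ have finite index. Since $Kf\subseteq S$, the group $K$ is covered by finitely many double cosets $HxQ$. They are separable by Case 3, so they are pairwise disjoint modulo some $U$. If $m>0$ and $k^m\in U$, then
\begin{equation}\label{e:period}
Hk^{i+m}Q=Hk^iQ\quad\text{for all } i\in\Z .
\end{equation}
Apply this with $Q=G_f$ to one edge $f$ in each $K$-orbit of edges of $\ell$, and replace $k$ by a power. We then have $K\subseteq HG_f$ for every edge $f$ of $\ell$. So we may define
\[
\beta_f\colon\Z\to G_f/H_f\qquad\text{by}\qquad Hk^i=H\beta_f(i).
\]
This map is injective, because $H\cap K=1$.

Let $f$ and $f'$ be consecutive edges of $\ell$, meeting at $v$. If $b$ and $b'$ represent $\beta_f(i)$ and $\beta_{f'}(i)$, then
\begin{equation}\label{e:adjacent}
H_vb=H_vb' .
\end{equation}
Suppose that $H_v$ is geometrically finite. By Lemma~\ref{l:gf}(2), the infinite set $\beta_f(\Z)$ is finite modulo $Z_v$. So $v$ is Seifert and $H\cap Z_v=1$. It follows that every vertex of $\ell$ is horizontal. Moreover $H_f\ne1$. For otherwise $H$ is geometrically finite at both endpoints $v,w$ of $f$, and $\beta_f(\Z)$ is finite modulo $Z_v$ and modulo $Z_w$. As $Z_v\cap Z_w=1$, it would be finite.

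Now regard $\beta_f$ as a map to the line $\Lambda_f$. Its image is still infinite, and lies in a cyclic subgroup. By \eqref{e:adjacent}, the isomorphism $\Lambda_f\to\Lambda_{f'}$ determined by $\phi_v$ takes $\beta_f(i)$ to $\beta_{f'}(i)$ for every $i$. Fix an edge $e$ of $\ell$. Composing along $\ell$ gives an isomorphism $\Lambda_e\to\Lambda_{ke}$ that takes $\beta_e(i)$ to $\beta_{ke}(i)$ for every $i$.

Write $k=ha$ with $h\in H$ and $a\in G_e$. Then $ke=he$, so conjugation by $h^{-1}$ gives an isomorphism $\Lambda_{ke}\to\Lambda_e$. Let the composite $\Lambda_e\to\Lambda_e$ be multiplication by $\lambda\in\Q^\times$. If $b$ represents $\beta_{ke}(i)$, then $Hk^{i+1}=Hbha=H(h^{-1}bh)a$. Hence, in $\Lambda_e$,
\[
\beta_e(i+1)=\lambda\beta_e(i)+\beta_e(1),\qquad\text{and so}\qquad \beta_e(i+1)-\beta_e(i)=\lambda^i\beta_e(1)
\]
for all $i\in\Z$. Since the image of $\beta_e$ is infinite, $\beta_e(1)\ne0$ and $\lambda\ne-1$. Since it lies in a cyclic group, $|\lambda|=1$. Thus $\lambda=1$, and $\beta_e(i)=i\beta_e(1)$ in $\Lambda_e$.

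Finally, choose $H_e\le Q\le G_e$ with $Q/H_e\cong\Z$. By \eqref{e:period}, there is $m>0$ such that $\beta_e(m\Z)\subseteq Q/H_e$. This group embeds in $\Lambda_e$, so $\beta_e(mi)=i\beta_e(m)$ holds in $G_e/H_e$. If $b$ represents $\beta_e(m)$, then $H\gen{k^m}=H\gen b$, which is separable by Case 3. Hence $HK$ is separable.

\bigskip
\noindent{\it Case 5.} $G$ is an arbitrary standard group.
\medskip

Let $G$ act on the Bass--Serre tree of its free product decomposition. The edge stabilizers are trivial, so Lemma~\ref{l:tree} applies. Suppose that $K$ fixes a vertex $v$. Then $(H,G_v)$ is tame, and $H_v$ is finitely generated and separable in $G_v$. The pair $(H_v,K)$ is tame in $G_v$, by Theorem~\ref{t:basic} or by Cases 3 and 4. So Lemma~\ref{l:tame}(2) applies. Otherwise $K=\gen k$ with $k$ hyperbolic. If the axis of $k$ lies in no core, use Lemma~\ref{l:tree}(2). If it lies in a core, then two of its edges $k^if\ne k^jf$ are in the same $H$-orbit. Then $k^{j-i}\in H$, and $HK$ is a finite union of cosets of $H$.
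\end{proof}

We end the section with the example announced in the introduction.

\begin{proof}[Proof of Proposition~\ref{p:example}]
Let $i$ range over $\{0,1\}$, and put
\[
G=\gen{\,z,y_0,y_1,t_0,t_1\mid [z,y_i],\ [t_izt_i^{-1},y_i]\,}.
\]
This is the fundamental group of a graph manifold with boundary that has three pieces. One is the product of a five-holed sphere and a circle, with fibre $z$ and with four of its boundary curves representing $y_i$ and $t_i^{-1}y_it_i$. The other two are products of a pair of pants and a circle, with fibre $y_i$ and with two of the boundary curves representing $z$ and $t_izt_i^{-1}$. The fundamental group of the double retracts onto $G$, so it is enough to find the two subgroups in $G$.

Killing $z$ maps $G$ onto the free group $F$ on $y_0,y_1,t_0,t_1$. Define two sections $\sigma,\tau\colon F\to G$ by
\[
\sigma(y_i)=z^{-1}y_i,\quad \sigma(t_i)=t_i,\qquad
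\tau(y_i)=t_iz^{-2}t_i^{-1}y_i,\quad \tau(t_i)=t_iz^{i}.
\]
Then $H=\sigma(F)$ and $K=\tau(F)$ are retracts. The identity
\[
\sigma(y_i)^nz^n\tau(y_i)^{-n}=t_iz^{2n}t_i^{-1}=\sigma(t_i)z^{2n+i}\tau(t_i)^{-1}
\]
shows that $Hz^nK=Hz^{2n+i}K$. So $z^n\in HK$ for all $n\geq0$, and $z^{-1}=\lim z^{n!-1}$ lies in the closure of $HK$. It remains to show that $z^{-1}\notin HK$.

Let $\Delta$ be the graph with vertices $o,p_0,p_1$, with an edge labelled $t_i$ from $o$ to $p_i$, and with loops labelled $y_i$ at $o$ and at $p_i$. Attach trees to $\Delta$ to obtain a covering of the rose, and let $F$ act on its vertex set $\Omega$, each generator moving along its own edges. Sending $z$ to $o$ defines a homomorphism $G\to\Z[\Omega]\rtimes F$. There the formula $w\cdot x=\sigma(w)x\tau(w)^{-1}$ defines an affine action of $F$ on $\Z[\Omega]$, given by
\[
y_i\cdot x=y_ix-o+2p_i,\qquad t_i\cdot x=t_ix-ip_i .
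\]
If $z^{-1}\in HK$, then projecting to $F$ shows that $z^{-1}=\sigma(w)\tau(w)^{-1}$ for some reduced word $w$. So $w\cdot0=-o$.

Apply the letters of $w$ one at a time. Once a non-zero coefficient has left $\Delta$, each later letter carries it, unchanged, further into an attached tree. So every intermediate vector has the form $x=ao+b_0p_0+b_1p_1$. Put
\[
\mu(x)=a+\lfloor b_0/2\rfloor+\lceil b_1/2\rceil .
\]
If $x$ and $y_i\cdot x$ are both supported on $\Delta$, then $y_ix=x$ and $\mu(y_i\cdot x)=\mu(x)$. If $x$ and $t_i\cdot x$ are both supported on $\Delta$, then $x=ao$ and $\mu(t_i\cdot x)=\lfloor a/2\rfloor$. So the condition $\mu\ge0$ is preserved at each step, in either direction. This contradicts $\mu(0)=0$ and $\mu(-o)=-1$.
\end{proof}

\section{Proof of conjugacy separability}\label{s:cs}

Theorem~\ref{t:control} says that finitely generated subgroups of groups in $\M$ are controlled. Most of the remaining work concerns finite subgroups. The first assertion of the next lemma is due to Minasyan--Zalesskii \cite{MZ} and Boggi--Zalesskii \cite{BZ}. We recall the argument because the same formula gives the second.

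\begin{lemma}\label{l:prime}
Let $G\in\M$ and let $A\le G$ have prime order $p$. Then $A$ is controlled and $C_G(A)$ is finitely generated.
\end{lemma}

\begin{proof}
Let $U$ be standard, and put $E=UA$ and $C=C_U(A)$. Then $N_E(A)=C\times A$. The group $E$ is of type $FP_\infty$, has virtual cohomological dimension at most three, and all its non-trivial finite subgroups have order $p$. By \cite[Corollary X.7.4]{Br}, for every $\Fp[E]$-module $W$, restriction gives an isomorphism
\begin{equation}\label{e:brown}
H^4(E,W)\cong\prod_{A'}H^4(N_E(A'),W),
\end{equation}
where $A'$ runs over representatives of the conjugacy classes of subgroups of order $p$.

So some class in $H^4(E,\Fp)$ is non-zero on $A$ and zero on every subgroup of order $p$ that is not conjugate to $A$. Compact $3$-manifold groups are good in the sense of Serre (see \cite{AFW}), and goodness is a commensurability invariant \cite{GJZ}. Hence this class is pulled back from a finite quotient of $E$. Now let $\nu\in\ol U$ conjugate $A$ into $G$, and so into $E$. Inner automorphisms of the finite quotient act trivially on its cohomology, so the class is non-zero on $\nu A\nu^{-1}$. Therefore $\nu A\nu^{-1}=uAu^{-1}$ for some $u\in U$. Reducing modulo $U$ shows that $u$ and $\nu$ have the same effect on $A$. By Lemma~\ref{l:control}(2), $A$ is controlled.

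The functor $H^4(E,-)$ commutes with direct limits. Every $\Fp[C\times A]$-module is naturally a direct summand of the restriction of the module induced to $E$. So by \eqref{e:brown}, $H^4(C\times A,-)$ commutes with direct limits of $\Fp[C\times A]$-modules. If $A$ acts trivially on $W$, then the K\"unneth formula gives a natural isomorphism $H^4(C\times A,W)\cong\bigoplus_{j\le4}H^j(C,W)$. Hence $H^0(C,-)$ commutes with direct limits of $\Fp[C]$-modules. The trivial module $\Fp$ is the direct limit of the modules $\Fp[C/C']$, where $C'$ runs over the finitely generated subgroups of $C$. So one of these has a non-zero invariant vector. That $C'$ has finite index, and $C$ is finitely generated.
\end{proof}

The next reduction is in the spirit of \cite[Proposition 2.1]{CZ1}.

\begin{lemma}\label{l:reduce}
Let $G\in\M$ and $B\lhd A\le G$, with $A/B$ finite. Suppose that $B$ is controlled and that $C=C_G(B)$ is finitely generated. Then $E=C\rtimes(A/B)$ lies in $\M$. If $A/B$ is controlled in $E$, then $A$ is controlled in $G$.
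\end{lemma}

\begin{proof}
The group $C$ lies in $\M$ and has finite index in $E$. Let $\gamma A\gamma^{-1}\subseteq G$. As $B$ is controlled, we may assume that $\gamma\in\ol C$. By Corollary~\ref{c:full}, $\ol C=\wh C$, so we may regard $\gamma$ as an element of $\wh E=\wh C\rtimes(A/B)$. For $a\in A$ we have $\gamma(a\gamma^{-1}a^{-1})\in\ol C\cap G=C$. Hence $\gamma$ conjugates $A/B$ into $E$. The subgroup $C_G(A)$ of $C$ has finite index in $C_E(A/B)$, so $\gamma=x\zeta$ with $x\in E$ and $\zeta\in\ol{C_G(A)}$. Finally $x\in E\cap\wh C=C$.
\end{proof}

By Lemmas~\ref{l:prime} and \ref{l:reduce} and induction on the order, every finite cyclic subgroup of a group in $\M$ is controlled and has finitely generated centralizer. This induction cannot reach non-solvable finite subgroups. For them we start with the basic groups and then glue.

\begin{lemma}\label{l:finitebasic}
If $G$ is virtually basic, then its finite subgroups are controlled.
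\end{lemma}

\begin{proof}
It is enough to show that every finite $A\le G$ has finitely generated centralizer. For then any two such centralizers form a tame pair, by Theorem~\ref{t:basic}, and Lemma~\ref{l:control}(4) lets us add one generator at a time. Let $N\lhd G$ be basic and of finite index. If $N$ is polycyclic there is nothing to prove.

Suppose that $N$ is a non-elementary Kleinian group. We may realize it as a geometrically finite one. For $a\in A$ the group $C_N(a)$ is finitely generated, so it is geometrically finite or a virtual fibre. Suppose that $a$ centralizes a fibre subgroup $F$ of a finite-index subgroup $N'\le N$. For $n\in N'$, the element $n^{-1}ana^{-1}\in N$ centralizes $F$, and so is trivial. Thus $C_N(a)$ has finite index, and is not a virtual fibre. Hence $C_N(A)$ is a finite intersection of geometrically finite subgroups. It is therefore geometrically finite \cite{Hr}, and so finitely generated.

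In the remaining case the centre $Z$ of $N$ is infinite cyclic and $N/Z$ is a free or surface group. Then $C_{N/Z}(A)$ is finitely generated, by the previous case applied to $G/Z$. There is an exact sequence
\[
1\to C_Z(A)\to C_N(A)\to C_{N/Z}(A)\to H^1(A,Z)
\]
whose last term is finite. So $C_N(A)$ is finitely generated.
\end{proof}

\begin{lemma}\label{l:glue}
Let $G\in\M$ act on a tree $T$ without inversions, with finite quotient and with finitely generated virtually abelian edge stabilizers. Suppose that, for each vertex $v$, the finite subgroups of $G_v$ are controlled in $G_v$. Then the finite subgroups of $G$ are controlled in $G$.
\end{lemma}

\begin{proof}
The edge stabilizers are separable by Theorem~\ref{t:dc}, and the vertex stabilizers are separable by Lemma~\ref{l:tree}(1), both applied with $H=1$. By Corollary~\ref{c:full}, $\ol{G_x}=\wh{G_x}$ for every vertex or edge $x$.

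Let $A$ be a finite group. We claim that two homomorphisms $\alpha,\beta\colon A\to G$ that are conjugate under $\wh G$ are conjugate under $G$.

Take the disjoint union, over all $\rho\in\Hom(A,G)$, of the fixed subtrees of the groups $\rho(A)$, and let $X$ be its quotient by the natural action of $G$. Each fixed subtree is non-empty, so the components of the graph $X$ correspond to the conjugacy classes of homomorphisms $A\to G$. The cells of $X$ over the orbit of a vertex or edge $x$ correspond to the conjugacy classes of homomorphisms $A\to G_x$. Define $X(U)$ in the same way from the action of $G(U)$ on $T(U)$ described in Section~\ref{ss:trees}. For $V\le U$ there are natural maps $X\to X(V)\to X(U)$.

Let $e$ be an edge, and let $R\lhd G_e$ be free abelian and of finite index. Given a homomorphism $A\to G_e/R$, the obstruction to lifting it to $G_e$ lies in $H^2(A,R)$, and the lifts are classified up to $R$-conjugacy by $H^1(A,R)$. These groups are finite. They do not change when $R$ is replaced by $\wh R$, because $\wh R/R$ is uniquely divisible. Hence $X$ has finitely many edges, and every homomorphism $A\to\wh{G_e}$ is conjugate to one with image in $G_e$.

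Choose vertices $x_\alpha$ and $x_\beta$ in the components of $X$ corresponding to $\alpha$ and $\beta$. Let $Y$ be the finite set consisting of these two vertices and the endpoints of all edges of $X$. By hypothesis, non-conjugate homomorphisms $A\to G_v$ remain non-conjugate in $\wh{G_v}=\varprojlim G_v/U_v$. So we may fix $U$ such that $Y$ injects into $X(U)$. The finite sets $\Hom(A,G_e/V_e)$ have inverse limit $\Hom(A,\wh{G_e})$. For small $V$, their image in $\Hom(A,G_e/U_e)$ therefore equals the image of the limit. So we may fix $V\le U$ such that every edge in the image of $X(V)\to X(U)$ is the image of an edge of $X$.

The homomorphisms $A\to G(V)$ induced by $\alpha$ and $\beta$ are conjugate in the profinite completion of the virtually free group $G(V)$. By Lemma~\ref{l:finitebasic}, they are conjugate in $G(V)$. Thus the images of $x_\alpha$ and $x_\beta$ are joined by a path in $X(V)$. Project this path to $X(U)$, and lift each of its edges to $X$. Since $Y$ injects into $X(U)$, the lifts form a path from $x_\alpha$ to $x_\beta$. This proves the claim.

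Now let $A\le G$ be finite, let $U$ be torsion-free, and let $\nu\in\ol U$ conjugate $A$ into $G$. By Lemma~\ref{l:control}(1), the group $UA$ also satisfies the hypotheses of the lemma. By the claim for $UA$, some element $ua$, with $u\in U$ and $a\in A$, has the same effect on $A$ as $\nu$. Reducing modulo $U$ shows that $a$ is central in $A$, so $u$ has this effect as well. Apply Lemma~\ref{l:control}(2).
\end{proof}

\begin{proposition}\label{p:finite}
If $G\in\M$, then every finite subgroup of $G$ is controlled.
\end{proposition}

\begin{proof}
By Dunwoody's accessibility theorem \cite{Du}, $G$ is the fundamental group of a finite graph of groups with finite edge groups and with finite or one-ended vertex groups. By Lemmas~\ref{l:glue} and \ref{l:finitebasic}, we may assume that $G$ is one-ended and not virtually basic. Then $G$ has a composite normal subgroup $N=\pi_1(M)$ of finite index.

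When $\partial M$ has components of higher genus, automorphisms of $N$ need not preserve the torus decomposition. So we use the characteristic submanifold $W$ of $M$ instead. Cutting along the frontier of $W$, which consists of annuli and tori, gives an action of $N$ on a tree. The components of $W$ are Seifert manifolds or $I$-bundles, and the complementary pieces are atoroidal. So the vertex stabilizers are virtually basic, by Thurston's hyperbolization theorem. In particular $N$ fixes no vertex. Let $T$ be the minimal $N$-invariant subtree. It is not a line, since $N$ is not solvable.

By Johannson's theorem \cite[Theorem 24.2]{Jo}, every self-homotopy equivalence of $M$ is homotopic to one that restricts to a self-homotopy equivalence of $W$ and to a homeomorphism of the closure of $M-W$. Hence, for each $g\in G$, there is an automorphism $\theta_g$ of $T$ with $\theta_g\circ n=(gng^{-1})\circ\theta_g$ for all $n\in N$. It is unique. Indeed, if an automorphism of $T$ commutes with $N$, then its set of points of minimal displacement is convex and $N$-invariant, and so is all of $T$. As $T$ is not a line, the automorphism is the identity.

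By uniqueness, $g\mapsto\theta_g$ is an action of $G$ that extends the action of $N$. After subdividing $T$, it has no inversions. Its edge stabilizers are finitely generated and virtually abelian, and its vertex stabilizers are virtually basic. Lemmas~\ref{l:finitebasic} and \ref{l:glue} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:control}]
Every element of $G\,\ol{C_G(A)}$ conjugates $A$ into $G$, so we must show that $A$ is controlled. By Proposition~\ref{p:finite}, we may assume that $A$ is infinite. Let $N\lhd G$ be standard and of finite index. Then $B=A\cap N$ is generated by finitely many non-trivial elements $b_1,\dots,b_n$.

Each $\gen{b_j}$ is controlled in $N$, by Theorem~\ref{t:HWZ}. The centralizers $C_N(\gen{b_1,\dots,b_j})$ and $C_N(b_{j+1})$ are separable and confined, so they form a tame pair by Theorem~\ref{t:tame}. By Lemma~\ref{l:control}(4) and induction, $B$ is controlled in $N$, and hence in $G$. Its centralizer in $G$ contains the confined group $C_N(B)$ with finite index, and so is finitely generated. By Proposition~\ref{p:finite}, the finite group $A/B$ is controlled in $C_G(B)\rtimes(A/B)$. Lemma~\ref{l:reduce} now shows that $A$ is controlled in $G$. This proves Theorem~\ref{t:control}, and with it Theorem~\ref{t:main}.
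\end{proof}

\end{document}
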